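\documentclass[12pt]{amsart}
\usepackage{mathptmx,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pol}{\mathcal{P}}

\begin{document}

\title[Polynomial shears and piecewise syndetic sets]{Polynomial shears and a short proof of the Huang--Shao--Ye theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p_1,\ldots,p_d$ be integral polynomials vanishing at $0$. Huang, Shao and Ye proved that for every piecewise syndetic $S\subseteq\Z$ the set
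$$\{(m,n)\in\Z^2: m+p_1(n),\ldots,m+p_d(n)\in S\}$$
is piecewise syndetic. Their proof rests on the structure theory of minimal systems. We derive the theorem from the polynomial van der Waerden theorem by a short combinatorial argument, which works equally well for $S\subseteq\Z^k$.

A Baire category argument then shows that a generic point of any minimal system is piecewise syndetically recurrent along every such family of polynomials.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We write $\Z$ for the integers and $\N$ for the positive integers. A map $p:\Z\to\Z^k$ is an \emph{integral polynomial} if its coordinates are polynomials with rational coefficients. A subset of $\Z^k$ is \emph{thick} if it contains a translate of each finite set. A set $S\subseteq\Z^k$ is \emph{piecewise syndetic} if $S-F=\bigcup_{t\in F}(S-t)$ is thick for some finite $F\subseteq \Z^k$.

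\subsection{Combinatorial motivation}

Furstenberg and Glasner \cite{FG98} showed that the arithmetic progressions of a given length inside a piecewise syndetic subset of $\Z$ are parametrized by a piecewise syndetic subset of $\Z^2$. Beiglb\"ock \cite{Bei} deduced this directly from van der Waerden's theorem. Bergelson and Hindman \cite[Question 4.7]{BH01} asked whether the polynomial van der Waerden theorem of Bergelson and Leibman \cite{BL96} can be strengthened in the same way.

Huang, Shao and Ye \cite{HSY} proved that it can. Their proof combines a saturation theorem over the maximal pro-nilfactor, built on \cite{GHSWY,Qiu}, with Leibman's results on nilmanifolds, RIC extensions and automorphisms of the universal minimal flow. The underlying structure theory has since been refined, for instance in \cite{GKLMRR,Kou}, but we know of no earlier proof that avoids it.

\subsection{Dynamical motivation}

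Let $(X,T)$ be a \emph{$\Z^k$-system}, that is, an action $(T^m)_{m\in\Z^k}$ by homeomorphisms of a compact metric space. It is \emph{minimal} if all orbits are dense, and a point is \emph{minimal} if its orbit closure is. For a finite family $\A$ of integral polynomials $\Z\to\Z^k$, put
$$N_\A(x,U)=\{n\in\Z: T^{p(n)}x\in U\text{ for all }p\in\A\}.$$
Suppose that $k=1$, the system is minimal and the polynomials vanish at $0$. By \cite[Theorem D]{HSY}, every non-empty open set $U$ contains a point $x$ with $N_\A(x,U)$ piecewise syndetic; the linear case is in \cite{HSY21}. By \cite[Theorem C]{HSY}, a generic $x$ works for all its neighbourhoods at once, provided that the system is weakly mixing or distal, or that all the polynomials have degree at least two. See \cite{HSY24} for an extension of the last case.

\subsection{Main results of the paper}

In the following statements $k,d\in\N$, and $\A=\{p_1,\ldots,p_d\}$ is any family of integral polynomials $\Z\to\Z^k$ vanishing at $0$. The lettering matches that of \cite{HSY}, where $k=1$. The main theorem is the first one.

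\begin{main}\label{A}
If $S\subseteq\Z^k$ is piecewise syndetic, then so is
$$\{(m,n)\in\Z^k\times\Z: m+p_1(n),\ldots,m+p_d(n)\in S\}\subseteq\Z^{k+1}.$$
\end{main}

The other four are deduced from it.

\begin{main}\label{B}
For every piecewise syndetic $S\subseteq\Z^k$ there are a piecewise syndetic $A\subseteq\Z$ and points $a_N\in\Z^k$, $N\in\N$, such that $a_N+p_i(n)\in S$ whenever $n\in A\cap[-N,N]$ and $1\le i\le d$.
\end{main}

\begin{main}\label{C}
Every minimal $\Z^k$-system $(X,T)$ has a dense $G_\delta$ subset $X_0$, independent of $\A$, such that $N_\A(x,U)$ is piecewise syndetic for all $x\in X_0$ and all neighbourhoods $U$ of $x$.
\end{main}

\begin{main}\label{D}
In a minimal $\Z^k$-system, every non-empty open set $U$ contains a point $x$ for which $N_\A(x,U)$ is piecewise syndetic.
\end{main}

\begin{main}\label{E}
For every point $x$ and non-empty open set $U$ of a minimal $\Z^k$-system, the set
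$$\{(m,n)\in\Z^k\times\Z: T^{m+p_1(n)}x,\ldots,T^{m+p_d(n)}x\in U\}$$
is piecewise syndetic in $\Z^{k+1}$.
\end{main}

The value of $k$ plays no role in the proofs, and the reader may take $k=1$ throughout. For $k\ge2$, Theorems \ref{A} and \ref{E} answer Questions 3 and 4 of \cite{HSY}. Theorem \ref{C} needs none of the three provisos above. In particular, every system has a point that is piecewise syndetically recurrent along $\{n,2n,\ldots,dn\}$, contrary to a conjecture in \cite[Section 1.2]{HSY}.

\subsection{The main ideas of the proofs}

We follow the scheme of Beiglb\"ock \cite{Bei}. Let $B$ be the set in Theorem \ref{A}. In the linear case, van der Waerden's theorem shows that each point of a certain thick set is sent into $B$ by one of finitely many maps
$$(m,n)\mapsto(m+q(n),cn),\qquad \deg q\le1,\ c\in\N.$$
These maps preserve piecewise syndeticity, so partition regularity finishes his proof. In the polynomial case one obtains such maps with $q$ of higher degree. The obstacle is that a non-linear shear $(m,n)\mapsto(m+q(n),n)$ need not preserve piecewise syndeticity.

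To get around this, we define piecewise syndeticity relative to the group $G_j$ generated by the translations and the shears of degree at most $j$. For large $j$, Beiglb\"ock's scheme then goes through. Since $G_{j-1}$ is normal in $G_j$, the property descends one degree at a time to the translation group $G_0$, where it is the usual notion.

The descent lemma is a combinatorial form of a classical fact: in a minimal system, the minimal points of a normal subgroup are dense (compare \cite[Lemma 2.2]{HSY}). Extending a group of polynomials by the shift is also a familiar device; see \cite{Lei} and \cite[Chapter 14]{HK18}. Our contribution is to combine the two with Beiglb\"ock's argument.

\subsection{Organization of the paper}

Section \ref{pre} contains the definitions and two known tools. Section \ref{shear} carries out the descent, and Section \ref{proofA} proves Theorem \ref{A}. Theorems \ref{C}, \ref{D} and \ref{E} are derived in Section \ref{dyn}. Section \ref{cons} gives Theorem \ref{B} and the density of minimal points in the induced system of \cite{HSY}. Apart from basic point-set topology, the only result used without proof is Theorem \ref{vdW}.

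\section{Preliminaries}\label{pre}

\subsection{Large sets for a group of permutations}

Let $G$ be a group of permutations of a non-empty set $\Omega$. For $E\subseteq G$, $z\in\Omega$ and $A\subseteq\Omega$, write
$$Ez=\{ez:e\in E\},\qquad E^{-1}A=\bigcup_{e\in E}e^{-1}A.$$

\begin{de}
A set $A\subseteq\Omega$ is \emph{$G$-thick} if for every finite $E\subseteq G$ there is $z\in\Omega$ with $Ez\subseteq A$. It is \emph{$G$-large} if $F^{-1}A$ is $G$-thick for some finite $F\subseteq G$.
\end{de}

Both properties pass to supersets, and $G$-thick sets are $G$-large. For the group of translations of $\Z^k$, they mean thick and piecewise syndetic respectively. Brown's lemma \cite{Brown} holds in this setting, with the usual proof.

\begin{lem}\label{brown}
If a finite union of sets is $G$-large, then one of the sets is $G$-large.
\end{lem}

\begin{proof}
It suffices to treat two sets. Let $F\subseteq G$ be finite with $F^{-1}A\cup F^{-1}B$ $G$-thick, and suppose that $F^{-1}A$ is not $G$-thick. Then there is a finite $E\subseteq G$ with $Ez\not\subseteq F^{-1}A$ for all $z\in\Omega$.

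Given a finite $E'\subseteq G$, choose $z$ with $EE'z\subseteq F^{-1}A\cup F^{-1}B$. For each $e'\in E'$ there is $e\in E$ with $ee'z\notin F^{-1}A$, and hence $ee'z\in F^{-1}B$. Thus $E'z\subseteq(FE)^{-1}B$. So $(FE)^{-1}B$ is $G$-thick.
\end{proof}

\subsection{The polynomial van der Waerden theorem}

\begin{thm}[Bergelson--Leibman \cite{BL96}]\label{vdW}
Let $r,s\in\N$, and let $f_1,\ldots,f_d:\Z\to\Z^s$ be integral polynomials vanishing at $0$. There are a finite set $Q\subseteq\Z^s$ and $K\in\N$ with the following property. For every colouring of $Q$ with $r$ colours, there are $q\in Q$ and $c\in\{1,\ldots,K\}$ such that
$$q+f_1(c),\ \ldots,\ q+f_d(c)$$
lie in $Q$ and have the same colour.
\end{thm}

This is the finite form of the theorem, equivalent by compactness to the form for colourings of all of $\Z^s$. For a purely combinatorial approach to it, see Walters \cite{Wal}.

\section{The groups of polynomial shears}\label{shear}

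\subsection{A lemma on normal subgroups}

\begin{lem}\label{normal}
Let $G$ be a group of permutations of $\Omega$ and let $H$ be a normal subgroup of $G$. Then every $G$-large set is $H$-large.
\end{lem}

\begin{proof}
Let $F^{-1}A$ be $G$-thick, with $F\subseteq G$ finite. Then $F^{-1}A$ is $H$-thick, so by Lemma \ref{brown} there is $f\in F$ such that $f^{-1}A$ is $H$-large. Take a finite $L\subseteq H$ for which $L^{-1}f^{-1}A$ is $H$-thick.

For any finite $E\subseteq H$ we have $f^{-1}Ef\subseteq H$. Hence $f^{-1}Efz\subseteq L^{-1}f^{-1}A$ for some $z\in\Omega$, that is,
$$E(fz)\subseteq(fLf^{-1})^{-1}A.$$
Since $fLf^{-1}$ is a finite subset of $H$ that does not depend on $E$, the set $A$ is $H$-large.
\end{proof}

\subsection{The definition of $G_j$}

From now on $\Omega=\Z^k\times\Z$. For $j\ge0$, let $\Pol_j$ be the additive group of integral polynomials $\Z\to\Z^k$ of degree at most $j$, with constant terms allowed. Put
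$$g_{q,h}(m,n)=(m+q(n),\,n+h),\qquad G_j=\{g_{q,h}: q\in\Pol_j,\ h\in\Z\}.$$
We have
\begin{equation}\label{law}
g_{q,h}\circ g_{q',h'}=g_{q'+q(\cdot+h'),\,h+h'},\qquad g_{q,h}^{-1}=g_{-q(\cdot-h),\,-h}.
\end{equation}
So $G_j$ is a group of permutations of $\Omega$, and $G_0$ is the group of all translations of $\Z^{k+1}$.

\begin{prop}\label{descent}
For every $j\ge0$, each $G_j$-large set is piecewise syndetic in $\Z^{k+1}$.
\end{prop}

\begin{proof}
Let $j\ge1$. Replacing $q\in\Pol_j$ by $q(\cdot+h')$ does not change its coefficient of $n^j$. By \eqref{law}, the map sending $g_{q,h}$ to this coefficient is therefore a homomorphism $G_j\to\mathbb{Q}^k$. Its kernel is $G_{j-1}$, which is thus normal in $G_j$. Now apply Lemma \ref{normal} along the chain $G_j\supseteq G_{j-1}\supseteq\cdots\supseteq G_0$.
\end{proof}

\section{The proof of Theorem A}\label{proofA}

\begin{proof}[Proof of Theorem \ref{A}]
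Let $B$ be the set in the theorem, and for $c\in\N$ put
$$B_c=\{(m,n)\in\Omega:(m,cn)\in B\}.$$
Fix a finite $F\subseteq\Z^k$ with $S-F$ thick, and $D\in\N$ with $p_1,\ldots,p_d\in\Pol_D$.

\medskip
\noindent{\bf Step 1}. \emph{Colouring polynomials.}

By Newton's interpolation formula, $q\mapsto(q(0),\ldots,q(D))$ is an isomorphism from $\Pol_D$ onto $\Z^{k(D+1)}$. It sends the polynomial $n\mapsto p_i(cn)$ to
$$f_i(c)=(p_i(0),p_i(c),\ldots,p_i(Dc)),$$
and $f_i$ is an integral polynomial in $c$ vanishing at $0$. So Theorem \ref{vdW} gives a finite $Q\subseteq\Pol_D$ and $K\in\N$ such that:
\begin{itemize}
\item[$(*)$] for every colouring $Q\to F$ there are $q\in Q$ and $1\le c\le K$ for which the polynomials $n\mapsto q(n)+p_i(cn)$, $1\le i\le d$, lie in $Q$ and have the same colour.
\end{itemize}

\medskip
\noindent{\bf Step 2}. \emph{The set
$$W=\{(m,n)\in\Omega: m+q(n)\in S-F\text{ for all }q\in Q\}$$
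is $G_D$-thick.}

Let $E\subseteq G_D$ be finite, and write $e(0,0)=(m_e,n_e)$ for $e\in E$. Then $e(a,0)=(a+m_e,n_e)$ for all $a\in\Z^k$. As $S-F$ is thick, we can choose $a$ so that the finitely many points
$$a+m_e+q(n_e),\qquad e\in E,\ q\in Q,$$
all lie in $S-F$. This says that $E(a,0)\subseteq W$.

\medskip
\noindent{\bf Step 3}. \emph{The set $B_1\cup\cdots\cup B_K$ is $G_D$-large.}

Let $(m,n)\in W$. Colour each $q\in Q$ by some $t\in F$ with $m+q(n)+t\in S$. By $(*)$ there are $q\in Q$, $1\le c\le K$ and $t\in F$ such that
$$m+q(n)+t+p_i(cn)\in S,\qquad 1\le i\le d.$$
In other words, $g_{q+t,0}(m,n)\in B_c$. Hence
$$W\subseteq\Phi^{-1}(B_1\cup\cdots\cup B_K),\qquad\text{where }\Phi=\{g_{q+t,0}:q\in Q,\ t\in F\}.$$
Since $\Phi$ is a finite subset of $G_D$, the assertion follows from Step 2.

\medskip
\noindent{\bf Step 4}. \emph{The set $B$ is piecewise syndetic.}

By Step 3 and Proposition \ref{descent}, the set $B_1\cup\cdots\cup B_K$ is piecewise syndetic. By Lemma \ref{brown}, so is some $B_c$. Let $B_c-L$ be thick, with $L\subseteq\Z^{k+1}$ finite. Put $\delta(m,n)=(m,cn)$ and $J=\{0\}\times\{0,\ldots,c-1\}$. Then
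$$B-(\delta(L)+J)\supseteq\delta(B_c-L)-J.$$
The right-hand side contains arbitrarily large cubes, because $B_c-L$ does. So $B$ is piecewise syndetic.
\end{proof}

\section{The proofs of Theorems C, D and E}\label{dyn}

In this section $(X,T)$ is a minimal $\Z^k$-system. By minimality and compactness, for each non-empty open $U\subseteq X$ there is a finite $F\subseteq\Z^k$ with
\begin{equation}\label{cover}
X=\bigcup_{t\in F}T^{-t}U.
\end{equation}

\subsection{The proof of Theorem E}

Let $S=\{m\in\Z^k:T^mx\in U\}$. By \eqref{cover} we have $S-F=\Z^k$, so Theorem \ref{A} applies to $S$ and gives the result. \qed

\subsection{A lemma}

Adding a polynomial to $\A$ only shrinks $N_\A(x,U)$, so for the rest of this section we assume that $\A$ contains the zero polynomial. For open $U\subseteq X$ put
$$P_\A(U)=\{x\in X: N_\A(x,U)\text{ is piecewise syndetic}\}.$$
Then $P_\A(U)\subseteq U$. Each set $\{x:n\in N_\A(x,U)\}$ is open, so
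$$P_\A(U)=\bigcup_{L\in\N}\ \bigcap_{M\in\N}\ \bigcup_{b\in\Z}\ \bigcap_{j=1}^{M}\ \bigcup_{|l|\le L}\{x: b+j+l\in N_\A(x,U)\}$$
is a Borel set. The last step of the next proof uses partition regularity in the same way as \cite[Lemma 6.4]{HSY}.

\begin{lem}\label{nonmeagre}
If $V\subseteq X$ is non-empty and open, then $P_\A(V)$ is not meagre.
\end{lem}

\begin{proof}
Fix $z\in X$. By Theorem \ref{E}, the set $B=\{(m,n):n\in N_\A(T^mz,V)\}$ is piecewise syndetic. Choose finite sets $H\subseteq\Z^k$ and $I\subseteq\Z$ with $B-(H\times I)$ thick, and put
$$R(x)=\Big(\bigcup_{h\in H}N_\A(T^hx,V)\Big)-I.$$
Then $B-(H\times I)=\{(m,n):n\in R(T^mz)\}$.

For $M\in\N$, let $O_M$ be the open set of those $x$ for which $R(x)$ contains $M$ consecutive integers. We claim that $O_M$ is dense. Let $U$ be non-empty and open, and take $F$ as in \eqref{cover}. The thick set $B-(H\times I)$ contains a translate of $F\times\{1,\ldots,M\}$. So there is $a\in\Z^k$ with $T^{a+t}z\in O_M$ for all $t\in F$. By \eqref{cover}, one of these points lies in $U$, which proves the claim.

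For $x$ in the dense $G_\delta$ set $\bigcap_MO_M$, the set $R(x)$ is thick. By Lemma \ref{brown}, $T^hx\in P_\A(V)$ for some $h\in H$. Thus finitely many translates of $P_\A(V)$ cover a dense $G_\delta$ set, and $P_\A(V)$ cannot be meagre.
\end{proof}

\subsection{The proofs of Theorems C and D}

We first show that $U\setminus P_\A(U)$ is meagre for every open $U$. This set is Borel, so it has the Baire property. If it were not meagre, it would be comeagre in some non-empty open $V\subseteq U$. Then $P_\A(V)\subseteq V\cap P_\A(U)$ would be meagre, contradicting Lemma \ref{nonmeagre}.

Now let $U$ run through a countable base of $X$, and let $\A$ run through the countably many families under consideration. The union of all the sets $U\setminus P_\A(U)$ is meagre, so its complement contains a dense $G_\delta$ set $X_0$. A point $x\in X_0$ belongs to $P_\A(U)$ for every $\A$ and every basic open $U\ni x$. This proves Theorem \ref{C}. Theorem \ref{D} follows on taking $x\in X_0\cap U$. \qed

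\section{Further consequences}\label{cons}

The two deductions below are those of \cite{HSY}, included for completeness. Both use the following standard fact.

\begin{lem}\label{minimal}
Let $(X,T)$ be a $\Z^k$-system, $x\in X$, and $C\subseteq X$ closed. If $\{m:T^mx\in C\}$ is piecewise syndetic, then some minimal subset of the orbit closure $Y$ of $x$ meets $C$.
\end{lem}

\begin{proof}
For a suitable finite $F$, the point $x$ visits $C'=\bigcup_{t\in F}T^{-t}C$ along a thick set. So the closed sets $Y\cap T^{-m}C'$, $m\in\Z^k$, have the finite intersection property. Their intersection is non-empty, closed and invariant, and hence contains a minimal set. This minimal set is invariant and lies in $C'$, so it meets $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\Z^k$ act on $\{0,1\}^{\Z^k}$ by $(T^my)(j)=y(m+j)$, and let $C=\{y:y(0)=1\}$. By Lemma \ref{minimal}, the orbit closure of $1_S$ contains a minimal set $X$ in which $U=X\cap C$ is non-empty and open. Theorem \ref{D} gives $y\in U$ such that
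$$A=\{n\in\Z:y(p_1(n))=\cdots=y(p_d(n))=1\}$$
is piecewise syndetic. For $N\in\N$, choose $a_N$ so that $T^{a_N}1_S$ agrees with $y$ at all the points $p_i(n)$ with $|n|\le N$. Then $a_N+p_i(n)\in S$ for $n\in A\cap[-N,N]$.
\end{proof}

Finally, let $(X,T)$ be a minimal $\Z^k$-system and $x\in X$. Let $\Z^{k+1}$ act on $X^{\{1,\ldots,d\}\times\Z}$ by $((m,n)y)_{i,j}=T^my_{i,j+n}$, and let $N_\infty(X,\A)$ be the orbit closure of $\omega=(T^{p_i(j)}x)_{i,j}$. For $k=1$ this is the induced system of \cite{HSY}, and we recover \cite[Theorem 7.8]{HSY}.

\begin{cor}
The minimal points are dense in $N_\infty(X,\A)$.
\end{cor}

\begin{proof}
Let $C$ be a closed neighbourhood of $\omega$. There are an open $U\ni x$ and $M\in\N$ such that $(m,n)\omega\in C$ whenever
$$T^{m+p_i(n+j)-p_i(j)}x\in U\qquad\text{for all }1\le i\le d,\ |j|\le M.$$
The polynomials $n\mapsto p_i(n+j)-p_i(j)$ vanish at $0$. By Theorem \ref{E} and Lemma \ref{minimal}, $C$ therefore contains a minimal point of $N_\infty(X,\A)$. So the closure of the set of minimal points contains $\omega$. Being invariant, it is all of $N_\infty(X,\A)$.
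\end{proof}

\end{document}
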